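\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cay}{Cay}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\high}{\textbf}

\title{Refinement on circulant graphs via the tower law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Kluge proved that the 2-dimensional Weisfeiler-Leman algorithm stabilizes on a circulant graph of order $n$ within $\mathcal{O}(d(n)\log n)$ rounds, where $d(n)$ counts the divisors of $n$. We give a short proof that uses neither Schur modules nor multipliers. The rational circulant matrices form a product of $d(n)$ number fields, and by the tower law each field accounts for only $\mathcal{O}(\log n)$ rounds. The proof applies to all finite abelian groups, and it also yields Kluge's explicit bound for them.

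We also give a short proof of Kluge's second result, the Tinhofer property of circulant graphs of prime order. A comparison of degrees of polynomials over $\F_p$ replaces the eigenspaces, Galois automorphisms and Chebotar\"ev's theorem of the original argument.

\tableofcontents

\section{Introduction}

The algorithm of Weisfeiler and Leman \cite{WL}, called \high{2-WL}, colors the ordered pairs of vertices of a graph. Our graphs may be directed and have no loops. The initial color $c_0(v,w)$ records whether $v=w$ and which of $(v,w)$ and $(w,v)$ are edges. The later colors are
\[
c_{t+1}(v,w)=\bigl(c_t(v,w),\ \{\!\{(c_t(v,u),c_t(u,w)) \mid u \text{ a vertex}\}\!\}\bigr),
\]
where double braces denote a multiset. Call a step \high{proper} if it splits a color class. The algorithm stops at the first step that is not proper. Since each step can be carried out in parallel, the number of proper steps controls the parallel running time \cite{GV}.

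For a finite abelian group $G$ and $U\subseteq G\setminus\{0\}$, the \high{Cayley graph} $\Cay(G,U)$ has vertex set $G$ and edges $(g,g+u)$ with $g\in G$ and $u\in U$. Cayley graphs of $\Z_n$ are called \high{circulant}. We write $d(n)$ for the number of divisors of $n$ and take logarithms to base $2$. Our main purpose is a simple proof of the following theorem, whose $\mathcal{O}$-form is due to Kluge \cite[Theorem 1]{Kluge}.

\begin{theorem}\label{main}
On a circulant graph of order $n$, 2-WL makes at most $d(n)(1+\log n)$ proper steps. In particular, it stabilizes within $\mathcal{O}(d(n)\log n)$ steps.
\end{theorem}

The proof in \cite{Kluge} translates 2-WL into an operation on Schur modules and establishes a quantitative form of Schur's multiplier theorem. It then shows that invariance under multipliers survives refinement, compares the given run with an auxiliary invariant run, and bounds the latter by a halving argument.

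We need only one property of the algorithm: if two matrices are constant on the current color classes, then their product is constant on the next ones. Inside a number field, this means that adjoining an element of degree $e$ takes $\mathcal{O}(\log e)$ steps. Degrees multiply in a tower, so the costs add up to a logarithm.

The second result of \cite{Kluge} concerns \high{Color Refinement}. This procedure splits the classes of a vertex coloring according to the number of in-neighbors of each color, until nothing changes. Tinhofer's isomorphism test \cite{Tinhofer} (see \cite[Section 7]{AKRV}) starts with two uniformly colored graphs and repeats the following.
\begin{itemize}
\item[1.] Apply Color Refinement to the disjoint union of the two graphs.
\item[2.] Reject if some color is more frequent in one graph than in the other. Otherwise, accept if no color occurs twice within a graph.
\item[3.] Pick a color that occurs at least twice in each graph. \high{Individualize} one vertex of this color in each graph, by giving these two vertices a common fresh color.
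\end{itemize}
A graph has the \high{Tinhofer property} if the test answers correctly whatever the other graph is and whatever choices are made.

\begin{theorem}[{\cite[Theorem 4]{Kluge}}]\label{tinhofer}
All circulant graphs of prime order have the Tinhofer property. If such a graph is neither empty nor complete, then individualizing any two vertices and applying Color Refinement separates all vertices.
\end{theorem}

We deduce both assertions from a single elementary description of the stable partitions that have a singleton class. The proofs of Theorems \ref{main} and \ref{tinhofer} are independent of each other and use no result of \cite{Kluge}.

\paragraph{Related work.}
Bounding the number of steps of 2-WL through the matrix spaces spanned by the color classes, together with repeated squaring, is an idea of Lichter, Ponomarenko and Schweitzer \cite{LPS}. They obtained $\mathcal{O}(n\log n)$ steps for arbitrary graphs. D\"oring and Neuen \cite{DN} improved this to $5(n-1)$. They study abstract sequences of matrix spaces much like our multiplicative chains, and they also split such sequences along direct sums. Definition \ref{chain} and Lemmas \ref{product} and \ref{wl} should be credited to this line of work. Both papers work over $\mathbb{C}$, where the circulant matrices form a product of $n$ fields and admit chains of linear length. What we add is the passage to $\Q$ and Lemma \ref{field}. Repeated squaring also appears in \cite{Kluge}, where it serves to produce multipliers.

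Our proof of Theorem \ref{tinhofer} adapts two proofs of Burnside's theorem on permutation groups of prime degree. Wielandt \cite{Wielandt} studies the ring of invariant $\F_p$-valued functions of a group, and we use the corresponding ring of a stable partition. Lemma \ref{drop} is extracted from M\"uller's proof \cite{Mueller}, which builds on an argument of Schur.

\paragraph{Organization of the paper.}
Section \ref{chains} contains two lemmas on chains of subspaces. In Section \ref{general} we attach such a chain to 2-WL, and in Section \ref{steps} we deduce Theorem \ref{main} and its extension to abelian groups. Section \ref{constant} is needed only for the explicit constant in that extension. Theorem \ref{tinhofer} is proved in Section \ref{cr}.

\section{Multiplicative chains and fields}\label{chains}

\begin{definition}\label{chain}
Let $A$ be a finite-dimensional $\Q$-algebra. A \high{multiplicative chain} in $A$ is a sequence of $\Q$-subspaces $V_0\subseteq V_1\subseteq\cdots$ such that $xy\in V_{t+1}$ for all $t$ and all $x,y\in V_t$. The subspaces need not contain $1$. A \high{jump} is an index $t$ with $V_t\neq V_{t+1}$. We write $\ell(A)$ for the largest number of jumps of a multiplicative chain in $A$.
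\end{definition}

Splitting a product into two halves shows, by induction on $s$, that
\begin{equation}\label{squaring}
\text{every nonempty product of at most $2^s$ elements of $V_t$ lies in $V_{t+s}$.}
\end{equation}

\begin{lemma}\label{product}
$\ell(A\times B)\leq\ell(A)+\ell(B)$.
\end{lemma}
\begin{proof}
Let $(V_t)$ be a multiplicative chain in $A\times B$. Intersecting with $A\times 0$ gives a multiplicative chain in $A$, and projecting to $B$ gives one in $B$. The dimensions of their $t$-th terms add up to $\dim V_t$. Hence each jump of $(V_t)$ is a jump of at least one of them.
\end{proof}

\begin{lemma}\label{field}
If $K$ is a number field, then $\ell(K)\leq 1+2\log[K:\Q]$.
\end{lemma}
\begin{proof}
Let $(V_t)$ be a multiplicative chain in $K$. We first show, by induction on $[K:F]$, that it has at most $2\log[K:F]$ jumps if $V_0$ contains a subfield $F$.

If all $V_t$ equal $F$, there are no jumps. Otherwise take the first $t$ with $V_t\neq F$ and choose $x\in V_t\setminus F$. Put $e=[F(x):F]\geq 2$ and $s=\lceil\log e\rceil$. Each element of $F(x)$ is a sum of terms $ax^j$ with $a\in F$ and $0\leq j<e$. Such a term is a product of at most $e$ elements of $V_t$, so \eqref{squaring} gives
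\[
F(x)\subseteq V_{t+s}.
\]
There are at most $1+s$ jumps from $V_0$ to $V_{t+s}$, and $1+s\leq 2\log e$ because $2^{s+1}\leq 4(e-1)\leq e^2$. By induction there are at most $2\log[K:F(x)]$ jumps from $V_{t+s}$ onwards. By the tower law the total is at most $2\log[K:F]$.

For an arbitrary chain, apply this with $F=\Q$ to the multiplicative chain $(V_t+\Q)$. If $t$ is a jump of $(V_t)$ but not of $(V_t+\Q)$, then comparing dimensions gives $1\in V_{t+1}\setminus V_t$. This happens for at most one $t$.
\end{proof}

\section{2-WL on circulant graphs}

\subsection{General constructions}\label{general}

Let $G$ be a finite abelian group. A rational $G\times G$ matrix $M$ is \high{translation invariant} if $M_{v,w}$ depends only on $w-v$. The map $M\mapsto\sum_{g}M_{0,g}\,g$ identifies the algebra of these matrices with the group algebra $\Q[G]$.

\begin{lemma}\label{wl}
On a Cayley graph of $G$, 2-WL makes at most $\ell(\Q[G])$ proper steps.
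\end{lemma}
\begin{proof}
Let $V_t$ be the space of rational matrices that are constant on the color classes of $c_t$. Translations are automorphisms of the graph and therefore preserve $c_t$, so $V_t\subseteq\Q[G]$. We have $V_t\subseteq V_{t+1}$, with strict inclusion exactly when the step from $c_t$ to $c_{t+1}$ is proper. For $M,N\in V_t$, the entry $(MN)_{v,w}=\sum_u M_{v,u}N_{u,w}$ is determined by the multiset in $c_{t+1}(v,w)$, so $MN\in V_{t+1}$. Thus $(V_t)$ is a multiplicative chain whose jumps are the proper steps.
\end{proof}

\subsection{Steps of 2-WL}\label{steps}

Let $\zeta_m$ be a primitive $m$-th root of unity, so that $[\Q(\zeta_m):\Q]=\varphi(m)\leq m$.

\begin{proof}[Proof of Theorem \ref{main}]
Factoring $X^n-1$ into cyclotomic polynomials, the Chinese remainder theorem gives
\[
\Q[\Z_n]\cong\Q[X]/(X^n-1)\cong\prod_{m\mid n}\Q(\zeta_m).
\]
By Lemmas \ref{product}, \ref{field} and \ref{wl}, the number of proper steps is at most $\sum_{m\mid n}(1+2\log m)$. Pairing $m$ with $n/m$ shows that this sum equals $d(n)(1+\log n)$.
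\end{proof}

For a finite abelian group $G$, let $d(G)$ be the number of its cyclic subgroups. This is the parameter of \cite[Section 3.2]{Kluge}, because $g$ and $h$ generate the same subgroup exactly when $h=mg$ for some $m$ coprime to $|G|$.

\begin{theorem}\label{abelian}
On a Cayley graph of a finite abelian group $G$, 2-WL makes at most $d(G)(1+2\log|G|)$ proper steps.
\end{theorem}
\begin{proof}
The theorem of Perlis and Walker \cite{PW} states that
\begin{equation}\label{pw}
\Q[G]\cong\prod_{C}\Q(\zeta_{|C|}),
\end{equation}
where $C$ runs over the cyclic subgroups of $G$. Now apply Lemmas \ref{product}, \ref{field} and \ref{wl}.
\end{proof}

\subsection{The explicit constant}\label{constant}

For abelian groups, \cite[Section 3.2]{Kluge} gives the explicit bound $(2+d(G))\lceil\log|G|\rceil$. A more careful count in the same proof gives a bound that is at least as good for every $|G|\geq 2$, even if the final non-proper step is included.

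\begin{proposition}
The bound in Theorem \ref{abelian} can be replaced by $1+d(G)\log|G|$.
\end{proposition}
\begin{proof}
When $F=\Q$ in the proof of Lemma \ref{field}, the coefficients $a$ are scalars and do not count as factors. In this first stage we may therefore take $s=\lceil\log(e-1)\rceil$. Then $1+s\leq 2\log e-1$: this is clear for $e=2$, and for $e\geq3$ we have $2^{s+2}\leq 8(e-2)\leq e^2$. Hence $\ell(K)\leq 2\log[K:\Q]$ for $K\neq\Q$, while $\ell(\Q)=1$. In particular, $\ell(\Q(\zeta_m))\leq2\log m$ for all $m\geq2$. By \eqref{pw} there are at most $1+2\sum_C\log|C|$ proper steps.

It remains to see that the mean of $\log|C|$ is at most $\frac12\log|G|$. A cyclic subgroup of $G$ amounts to an independent choice of a cyclic subgroup in each Sylow subgroup, so both quantities are additive over the Sylow subgroups. We may thus assume that $G=\Z_{p^a}\times H$, where $p^a$ is the exponent of $G$ and $|H|=p^b$.

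If $a\leq b$, then $|C|\leq p^a\leq|G|^{1/2}$ for every $C$. Let $a>b$. For each $j$ with $b\leq j\leq a$, the $\varphi(p^j)p^b$ elements whose first coordinate has order $p^j$ are the generators of exactly $p^b$ cyclic subgroups, each of order $p^j$. Over all these subgroups the mean of $\log|C|$ is $\frac{a+b}{2}\log p=\frac12\log|G|$. The remaining cyclic subgroups have order at most $p^b$, so they cannot raise the mean.
\end{proof}

\section{Color Refinement on circulant graphs}\label{cr}

\subsection{General constructions}

Let $p$ be a prime, identify $\Z_p$ with $\F_p$, and fix a nonempty proper subset $U$ of $\F_p^\times$. In particular $p\geq 3$. A partition of $\F_p$ is \high{stable} if, for each class $C$, the number $|\{u\in U\mid x-u\in C\}|$ depends only on the class of $x$. Color Refinement on $\Cay(\Z_p,U)$ always ends with a stable partition.

We identify each function $f:\F_p\to\F_p$ with the unique polynomial of degree at most $p-1$ that represents it, and we put
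\[
(Df)(X)=\sum_{u\in U}\bigl(f(X-u)-f(X)\bigr).
\]
The functions that are constant on the classes of a stable partition form an $\F_p$-algebra under pointwise operations. By stability, $D$ maps this algebra to itself.

\begin{lemma}[cf.\ \cite{Mueller}]\label{drop}
There is an integer $r$ with $1\leq r\leq(p-1)/2$ such that $\deg Df=\deg f-r$ whenever $\deg f\geq r$.
\end{lemma}
\begin{proof}
Put $s_k=\sum_{u\in U}u^k$. Let $U'$ be a smallest one of the sets $U$ and $\F_p^\times\setminus U$. The Vandermonde matrix $(u^k)$, with $u\in U'$ and $1\leq k\leq|U'|$, is nonsingular. Hence $\sum_{u\in U'}u^k\neq0$ for some $k$ with $1\leq k\leq|U'|\leq(p-1)/2$. The $k$-th powers of all elements of $\F_p^\times$ sum to zero, so $s_k\neq0$.

Let $r\geq1$ be minimal with $s_r\neq0$. For $0\leq j\leq p-1$ we have
\[
DX^j=\sum_{k=r}^{j}(-1)^k\binom{j}{k}s_kX^{j-k},
\]
and $\binom jr\neq0$ in $\F_p$ if $j\geq r$. The claim follows by linearity.
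\end{proof}

\subsection{Tinhofer property of \texorpdfstring{$\Z_p$}{Zp}}

\begin{proposition}\label{orbits}
If a stable partition has $\{0\}$ as a class, then its classes are the orbits of a subgroup $H\leq\F_p^\times$ with $HU=U$.
\end{proposition}
\begin{proof}
Let $R$ be the algebra of functions that are constant on the classes, and let $\Lambda$ be the set of degrees of its nonconstant elements. The indicator function $X^{p-1}$ of $\F_p^\times$ lies in $R$, so $p-1\in\Lambda$.

By Lemma \ref{drop}, reducing a member of $\Lambda$ modulo $r$ into the range $\{1,\dots,r\}$ gives a member of $\Lambda$. Since $2r\leq p-1$ and $R$ is closed under products, the sum of two members of $\Lambda\cap\{1,\dots,r\}$ lies in $\Lambda$. So this set is nonempty and closed under addition modulo $r$. It therefore consists of the multiples of some divisor $e$ of $r$. It follows that $e\in\Lambda$ and that $e$ divides every member of $\Lambda$. Write $p-1=qe$.

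Choose a monic $f\in R$ of degree $e$ with $f(0)=0$. If $f-X^e$ were nonzero, it would have a degree $j$ with $0<j<e$. As $q\neq0$ in $\F_p$, the element $f^q-X^{p-1}$ of $R$ would then have degree $(q-1)e+j$, which is not divisible by $e$. Hence $X^e=f\in R$, and cancelling leading terms shows that $1,X^e,\dots,X^{qe}$ span $R$.

Consequently $x$ and $y$ lie in the same class exactly when $x^e=y^e$. The classes are thus the orbits of $H=\{h\in\F_p^\times\mid h^e=1\}$. Finally, $U$ is the set of vertices that have $0$ as an in-neighbor. By stability it is a union of classes, so $HU=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tinhofer}]
Let $\Gamma$ be a circulant graph on $\Z_p$. We claim that, after each application of Color Refinement, the color-preserving automorphisms of $\Gamma$ are transitive on every color class of $\Gamma$.

This is clear if $\Gamma$ is empty or complete. Otherwise, before the first individualization there is only one class, because $\Gamma$ is regular, and the translations are transitive on it. Afterwards we may assume, by translating, that $\{0\}$ is a class. Proposition \ref{orbits} then supplies the automorphisms $x\mapsto hx$ with $h\in H$, which proves the claim. A second singleton class forces $H=\{1\}$, which proves the second assertion of the theorem.

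Now run the test on $\Gamma$ and any graph $\Gamma'$. It terminates, since each individualization adds a color class. If it accepts, then by stability the bijection that matches equal colors is an isomorphism. Conversely, suppose that $\Gamma\cong\Gamma'$, so that initially there is a color-preserving isomorphism. Refinement keeps it color-preserving. Before a pair $v,v'$ is individualized, the claim lets us compose it with a color-preserving automorphism of $\Gamma$ so that it sends $v$ to $v'$. Thus a color-preserving isomorphism exists throughout, and the test never rejects.
\end{proof}

\end{document}
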